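\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HZ}{H\underline{\Z}}
\newcommand{\HF}{H\underline{\F}_2}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:selfdual}}
\newtheorem*{thmC}{Theorem \ref{thm:shift}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

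\title{Higher real $K$-theories, norms, and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gross--Hopkins dual of the Lubin--Tate spectrum $E_n$ at the prime $2$ and at every height, equivariantly for every finite group of automorphisms with cyclic Sylow $2$-subgroup. It is $S^{2-W}\wedge E_n$, where $W$ is a free representation of the Sylow subgroup of dimension $n+2$. We deduce this from an Anderson duality theorem for quotients of the norms of Real bordism, which generalizes the equivariant self-duality of $K$-theory. As an application, we show that $E_n^{hC_{2^r}}$ is self-dual up to an integer suspension exactly when $r=1$ or $n=2$, and we compute how the exotic part of the Gross--Hopkins dualizing spectrum acts on it.
\end{abstract}
\maketitle

\section{Introduction}

Heard and Stojanoska \cite{HS} proved that the Anderson dual of $KU$, with its conjugation action, is equivariantly $\Sigma^4KU$. From this they obtained the Gross--Hopkins dual of $KO$ and an exotic invertible $K(1)$-local spectrum. In this paper we pass from the group $C_2$ at height one to an arbitrary cyclic $2$-group at an arbitrary height.

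Let $E_n$ be the Lubin--Tate spectrum of height $n$ at the prime $2$, let $\mathbb S_n$ be the small Morava stabilizer group, and let $I_n$ denote Gross--Hopkins duality. The action of $\mathbb S_n$ on $\pi_*I_nE_n$ is known \cite{HG,Str}, but it does not determine the equivariant homotopy type of $I_nE_n$, even for finite subgroups. That homotopy type was found for $C_2$ at all heights by Heard, Li and Shi \cite{HLS}, and at height $p-1$ for odd primes $p$ by Barthel, Beaudry and Stojanoska \cite{BBS}. At height two it is governed by the self-duality of $Tmf$, which goes back to \cite{Sto}. For groups of order divisible by $4$ at heights above two, only the Spanier--Whitehead dual appears to be known \cite{BGHS,Cla,Mor}. Kong, Krause, Liu, Shi and Xu \cite[\S1]{KKLSX} recently asked whether in these cases the dual is a suspension or differs from one by an exotic twist. Our main result gives the dual in closed form.

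\begin{thmA}
Let $F\subset\mathbb S_n$ be a finite subgroup whose Sylow $2$-subgroup $G$ is cyclic. Let $W$ be a real representation of $G$ of dimension $n+2$ on which $G$ acts freely away from the origin, viewed as a representation of $F$ through the projection $F\to G$. Then there is an $F$-equivariant equivalence of $E_n$-modules
\[ I_nE_n\simeq S^{2-W}\wedge E_n. \]
\end{thmA}

By Hewett's classification \cite{Hew}, this covers every finite subgroup of $\mathbb S_n$ unless $n\equiv2\pmod4$, and in that case it omits only the groups containing $Q_8$.

The theorem comes from a statement which requires no chromatic localization. Let $G=C_{2^r}$. For a finite set $J$ of positive integers, let $R_J$ be the quotient of $N_{C_2}^GMU_\R$ in which only the generators of dimensions $2i$, for $i\in J$, remain. Let $\check R_J$ be the periodic theory obtained from it by removing the locus where all of these generators vanish.

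\begin{thmB}
Let $\rho_G$ be the regular representation, let $\lambda$ be a faithful rotation of the plane, and put $U_J=\sum_{i\in J}(i\rho_G+\R[G/C_2])$. Then, $2$-locally,
\[ I_\Z\check R_J\simeq S^{U_J+1-\lambda}\wedge\check R_J. \]
\end{thmB}

For $G=C_2$ and $J=\{1\}$ this is the $2$-local form of the theorem of \cite{HS}. The case $G=C_2$ is due to Hill and Meier \cite{HM} for $Tmf_1(3)$, and to Greenlees and Meier \cite{GM} for $BP\R\langle n\rangle$.

In the previously computed examples mentioned above, the Gross--Hopkins dual of $E_n^{hG}$ is an integer suspension of $E_n^{hG}$. This turns out to be exceptional.

\begin{thmC}
Let $G\subset\mathbb S_n$ be cyclic of order $2^r\geq2$. The $E_n^{hG}$-module $I_n(E_n^{hG})$ is an integer suspension of $E_n^{hG}$ if and only if $r=1$ or $n=2$.
\end{thmC}

We compute Anderson duals one slice at a time. This method was used for $C_2$ by Ricka \cite{Ric} and by Hill and Meier \cite{HM}. It is proposed for larger groups in \cite{KKLSX}, where work in progress with Hill is announced. The idea of dualizing the whole bordism spectrum before its quotients is taken from \cite{GM}. To get from these quotients to $E_n$, we express duality as the non-vanishing of a single homotopy class, and we show that the monochromatic layer of $E_n$ splits equivariantly into pieces on which that class can be detected. Neither a spectral sequence calculation nor a structured Real orientation of $E_n$ is needed.

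Section~\ref{sec:background} recalls the two dualities and gives the non-vanishing criterion. Sections~\ref{sec:quotients} and~\ref{sec:anderson} introduce the quotients and compute their Anderson duals, and Section~\ref{sec:tate} studies their geometric fixed points. Theorem~\ref{thm:main} is proved in Section~\ref{sec:GH}. Section~\ref{sec:picard} contains Theorem~\ref{thm:shift} and the consequences for the $K(n)$-local Picard group.

\begin{rem}
We expect the formula $I_nE_n\simeq S^{2-W}\wedge E_n$ to hold for every finite $p$-subgroup of the stabilizer group, at every prime $p$. We do not prove it for $Q_8$ or at odd primes. Our argument needs a bordism theory whose underlying homotopy is freely generated by orbits of classes induced from the central subgroup of order $p$, and we do not have one in those cases.
\end{rem}

\section*{Conventions}
Everything is localized at $2$, and $\Z$ stands for $\Z_{(2)}$. Unless stated otherwise, $G$ is cyclic of order $2^r\ge2$ with generator $\gamma$, and $d=2^{r-1}$. We write $\rho_H$ for the regular representation of $H$, abbreviating $\rho_{C_2}$ to $\rho_2$. We write $\sigma$ for the sign representation of $G$, $\lambda$ for rotation of the plane by $2\pi/2^r$, and $\tau$ for $\R[G/C_2]$.

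A representation is \emph{free} if $G$ acts freely away from its origin; examples are $\lambda$ and $\rho_G-\tau$. Free representations of the same dimension have equivalent spheres, because the maps $z\mapsto z^a$ with $a$ odd are $2$-local equivalences.

A $G$-spectrum is genuine, and a \emph{Borel} $G$-spectrum is a spectrum with a $G$-action. For a finitely generated ideal $\mathfrak b$ in the homotopy of a commutative ring spectrum, $\Gamma_{\mathfrak b}$ denotes local cohomology. When the ring carries an action preserving $\mathfrak b$, both $\Gamma_{\mathfrak b}$ and completion at $\mathfrak b$ are defined on Borel modules, by their universal properties. The same holds for localization at an invariant multiplicative set.

\section{Background on Anderson and Gross--Hopkins duality}\label{sec:background}

Let $I_\Q$ and $I_{\Q/\Z}$ be the $G$-spectra representing $X\mapsto\Hom(\pi_0^GX,\Q)$ and $X\mapsto\Hom(\pi_0^GX,\Q/\Z)$. Let $I_\Z$ be the fiber of $I_\Q\to I_{\Q/\Z}$, and put $I_\Z X=F(X,I_\Z)$. For each $H\subset G$ there is an exact sequence
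\[ 0\to\Ext(\pi^H_{-i-1}X,\Z)\to\pi_i^HI_\Z X\to\Hom(\pi^H_{-i}X,\Z)\to0, \]
under which restrictions are dual to transfers. If all the groups $\pi_i^HX$ are finitely generated, then $X\simeq I_\Z I_\Z X$. The next lemma is well known; see \cite{Zen,KKLSX}.

\begin{lemma}\label{lem:HZ}
There is an equivalence $I_\Z\HZ\simeq S^{2-\lambda}\wedge\HZ$.
\end{lemma}

\begin{proof}
We have $\pi_i^H(S^{2-\lambda}\wedge\HZ)=\tilde H^{2-i}(S^\lambda/H;\Z)$. Each $S^\lambda/H$ is a $2$-sphere, and $S^\lambda/K\to S^\lambda/H$ has degree $[H:K]$. So the homotopy is concentrated in degree zero, where it is $\Z$ at each level, with restrictions given by the indices. This Mackey functor is cohomological, so its transfers are identities. It is therefore the dual of $\underline\Z$.
\end{proof}

Now let $E$ be the Lubin--Tate spectrum of a formal group of height $n$ over an algebraic extension $k$ of $\F_2$, and put $\fa=(2,v_1,\dots,v_{n-1})$. The monochromatic layer of $E$ is $M_nE\simeq\Gamma_\fa E$, with
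\[ \pi_*M_nE=\Sigma^{-n}E_*/(2^\infty,v_1^\infty,\dots,v_{n-1}^\infty). \]
The \emph{socle} is the submodule annihilated by $\fa$. It has dimension one over $k$ in each degree congruent to $n$ modulo $2$. The Gross--Hopkins dual of a spectrum $X$ is $I_nX=F(M_nX,I_{\Q/\Z})$. Let $F$ be a finite group of automorphisms of the formal group over $k$. Since Tate spectra vanish $K(n)$-locally \cite{GS}, we have
\begin{equation}\label{eq:descent}
I_n(E^{hF})\simeq(I_nE)^{hF}.
\end{equation}

\begin{definition}
A virtual representation $V$ of $F$ is \emph{dualizing} if the map
\[ \pi_0(S^V\wedge M_nE)\to\pi_0(S^V\wedge M_nE)_{hF} \]
is non-zero on the socle.
\end{definition}

\begin{prop}\label{prop:criterion}\leavevmode
\begin{enumerate}[(a)]
\item If $k$ is finite, then $V$ is dualizing if and only if $I_nE\simeq S^V\wedge E$ as Borel $F$-equivariant $E$-modules.
\item Whether $V$ is dualizing is unaffected by an extension of $k$.
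\item If $F=G$ is a cyclic $2$-group, then whether $V$ is dualizing depends only on $n$ and $V$. It does not depend on $k$, on the formal group, or on the embedding of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The Pontryagin dual of the map in the definition is the forgetful map
\[ \pi_0(S^{-V}\wedge I_nE)^{hF}\to\pi_0(S^{-V}\wedge I_nE). \]
By Matlis duality $\pi_*I_nE$ is free of rank one over $E_*$, and a homogeneous element generates it exactly when it is non-zero as a character of the socle. Thus $V$ is dualizing exactly when some generator lifts to the homotopy fixed points. Such a lift is the same as an equivariant module equivalence $S^V\wedge E\to I_nE$.

(b) Let $E'$ be the theory over $k'\supset k$. It is an algebra over the spherical Witt vectors of $k'$, on which $F$ acts trivially. Multiplication by lifts of a $k$-basis of $k'$ therefore identifies $M_nE'$ equivariantly with a wedge of copies of $M_nE$. The socle decomposes in the same way.

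(c) By (b) we may take $k=\bar\F_2$, and by Lazard's theorem we may take the Honda formal group. Let $\mathcal O$ be its endomorphism ring and $\Pi$ its Frobenius endomorphism. By the Skolem--Noether theorem, two embeddings of $G$ in $\mathcal O^\times$ are conjugate by an element of $\Pi^\Z\mathcal O^\times$. Conjugation by $\Pi$ is the action of the Frobenius automorphism of $k$. Hence the two embeddings are conjugate in the extended stabilizer group, which acts on $E$.
\end{proof}

\section{Quotients of the norms of Real bordism}\label{sec:quotients}

Let $A=N_{C_2}^GMU_\R$, a commutative $G$-ring spectrum. Write $A'$ for its restriction to $C_2$, and $A_*=\pi_*^eA$. Smash products over $A$ or $A'$ are written $\otimes$. Restriction $\pi^{C_2}_{i\rho_2}A\to A_{2i}$ is an isomorphism, and we write $\bar x$ for the lift of $x$. Put $G\cdot x=\{x,\gamma x,\dots,\gamma^{d-1}x\}$. A \emph{system of generators} is a sequence $r_i\in A_{2i}$, for $i\geq1$, such that
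\[ A_*=\Z[G\cdot r_1,G\cdot r_2,\dots]. \]
Such systems exist \cite[\S5]{HHR}, and we fix one. The relative norm
\[ N(X)=A\wedge_{N_{C_2}^GA'}N_{C_2}^GX \]
is a symmetric monoidal functor from $A'$-modules to $A$-modules which preserves sequential colimits.

Let $C_i$ be the cofiber of $\bar r_i\colon S^{i\rho_2}\wedge A'\to A'$, and let $\kappa_i$ be the fiber of $A'\to A'[\bar r_i^{-1}]$. Define
\[ Q_i=N(C_i),\qquad T_i=N(S^{i\rho_2+1}\wedge\kappa_i)=S^{i\rho_G+\tau}\wedge N(\kappa_i). \]
The $A'$-linear dual of $C_i$ is $DC_i\simeq S^{-i\rho_2-1}\wedge C_i$. The modules $DC_i$ and $C_i\otimes DC_i$ vanish after inverting $\bar r_i$. So the dual of the unit $DC_i\to A'$ and the evaluation $C_i\otimes DC_i\to A'$ both lift uniquely to $\kappa_i$. Suspending the lifts by $i\rho_2+1$ and applying $N$, we obtain maps
\begin{equation}\label{eq:pairing}
\iota_i\colon Q_i\to T_i,\qquad\mu_i\colon Q_i\otimes Q_i\to T_i,\qquad\text{with }\mu_i\circ(1\otimes\mathrm{id})\simeq\iota_i.
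\end{equation}
We regard $Q_i$ and $T_i$ as pointed by the maps $A\to Q_i\to T_i$, and form infinite smash products along these points. For any set $J$ of positive integers, put
\[ R_J=\bigotimes_{i\notin J}Q_i,\qquad T_J=R_J\otimes\bigotimes_{i\in J}T_i. \]
Thus $R_J$ is the quotient $A/(G\cdot\bar r_i:i\notin J)$ of \cite{HHR}, and $\pi_*^eR_J=\Z[G\cdot r_i:i\in J]$.

Call a $G$-spectrum \emph{pure} if it is the limit of a tower with layers $\HZ\wedge X_j$, for $j\geq0$, where $X_j$ is a finite wedge of cells $G_+\wedge_HS^{a\rho_H}$ with $H\neq e$ and $a|H|=2j$. Such a tower is the slice tower of its limit. We use two results of Hill, Hopkins and Ravenel.

\begin{theorem}[{\cite[\S4.4, \S4.6, \S6]{HHR}}]\label{thm:HHR}\leavevmode
\begin{enumerate}[(a)]
\item For every system of generators, $R_\emptyset\simeq\HZ$.
\item A map of pure $G$-spectra which is an underlying equivalence is an equivalence.
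\end{enumerate}
\end{theorem}

Part (a) is the Reduction Theorem; for an arbitrary system of generators it follows from the Slice Theorem by \cite[\S6.2]{HHR}.

Let $S[\bar r_i]=\bigvee_{j\geq0}S^{ji\rho_2}$ be the free associative algebra on $\bar r_i$, and let $S[G\cdot\bar r_i]$ be its norm. From now on $X_j$ denotes the summand of $\bigwedge_{i\in J}S[G\cdot\bar r_i]$ of underlying dimension $2j$. It is a wedge of cells as above, one for each orbit of monomials up to sign, and $X_0=S^0$.

\begin{lemma}\label{lem:filtration}
The spectrum $R_J$ is pure, with layers $\HZ\wedge X_j$. The spectrum $T_J$ is the colimit of a sequence $F_0\to F_1\to\cdots$ with $F_0\simeq\HZ$ and $F_j/F_{j-1}\simeq\HZ\wedge DX_j$. As an $A_*$-module, $\pi_*^eT_J$ is the graded $\Z$-linear dual of $\pi_*^eR_J$, and $\pi_0^eT_J$ is generated by the base point.
\end{lemma}

\begin{proof}
The $A'$-modules $A'$, $C_i$ and $S^{i\rho_2+1}\wedge\kappa_i$ are obtained by base change from the graded $S[\bar r_i]$-modules
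\[ \bigvee_{j\geq0}S^{ji\rho_2},\qquad S^0,\qquad\bigvee_{j\leq0}S^{ji\rho_2}, \]
respectively, and $\iota_i$ comes from the inclusion of $S^0$. Taking norms and smash products, we see that $R_J$ and $T_J$ are obtained by base change from the graded modules $\bigvee_jX_j$ and $\bigvee_jDX_j$ over $\bigwedge_iS[G\cdot\bar r_i]$.

Filter these modules by the submodules of monomials of dimension at least a given integer. The algebra acts on each layer through its augmentation. After base change, the layers therefore become $R_\emptyset\wedge X_j$ and $R_\emptyset\wedge DX_j$, and Theorem~\ref{thm:HHR}(a) applies. The filtration of $R_J$ is complete because its terms are increasingly connective.

Finally, the underlying homotopy of $T_J$ is a colimit of top local cohomology modules of $\pi_*^eR_J$ with respect to its polynomial generators. These are shifted so that the class $1/\prod\gamma^ar_i$ lies in degree zero. This gives the last statement.
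\end{proof}

\section{The Anderson duals of the quotients}\label{sec:anderson}

\begin{theorem}\label{thm:gorenstein}
For every set $J$ there is an equivalence of $A$-modules
\[ I_\Z T_J\simeq S^{2-\lambda}\wedge R_J. \]
\end{theorem}

\begin{proof}
Put $\Omega_J=S^{\lambda-2}\wedge I_\Z T_J$. By Lemmas~\ref{lem:HZ} and~\ref{lem:filtration}, $\Omega_J$ is the limit of a tower with layers $\HZ\wedge X_j$. So it is pure. For $j>0$ the layer $\HZ\wedge X_j$ has no homotopy below degree $2j/|G|$, and hence $\underline\pi_0\Omega_J\cong\underline\Z$. A generator of $\pi_0^G\Omega_J$ is a map
\begin{equation}\label{eq:trace}
\theta_J\colon S^{2-\lambda}\wedge T_J\to I_\Z
\end{equation}
which induces an isomorphism $\pi_0^eT_J\to\Z$.

It remains to construct a map out of $R_J$, and for this we use the trace for the set $\mathbb N$ of all positive integers. By \eqref{eq:pairing} the maps $\mu_i$ are pointed, so they give a pointed map
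\[ R_J\otimes T_J\simeq\bigotimes_{i\notin J}(Q_i\otimes Q_i)\otimes\bigotimes_{i\in J}T_i\longrightarrow\bigotimes_iT_i=T_{\mathbb N}. \]
Compose with $\theta_{\mathbb N}$ and take the adjoint, to get a map of $A$-modules $f\colon R_J\to\Omega_J$. The functional $f(1)$ sends the base point of $\pi_0^eT_J$ to a unit. By Lemma~\ref{lem:filtration}, $\pi_*^e\Omega_J$ is therefore free over $\pi_*^eR_J$ on $f(1)$. So $f$ is an underlying equivalence of pure spectra, and Theorem~\ref{thm:HHR}(b) finishes the proof.
\end{proof}

Suppose now that $J$ is finite. Put $\Gamma_J=\bigotimes_{i\in J}N(\kappa_i)$ and $U_J=\sum_{i\in J}(i\rho_G+\tau)$, and define $\check R_J$ by the cofiber sequence
\[ \Gamma_J\otimes R_J\to R_J\to\check R_J. \]
The underlying spectrum of $\Gamma_J\otimes R_J$ is the local cohomology of $R_J$ at the ideal $(G\cdot r_i:i\in J)$. Since $T_J=S^{U_J}\wedge\Gamma_J\otimes R_J$, Theorem~\ref{thm:gorenstein} becomes the Gorenstein duality
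\begin{equation}\label{eq:gorenstein}
I_\Z(\Gamma_J\otimes R_J)\simeq S^{U_J+2-\lambda}\wedge R_J.
\end{equation}

\begin{theorem}\label{thm:selfdual}
For every finite set $J$ there is an equivalence of $A$-modules
\[ I_\Z\check R_J\simeq S^{U_J+1-\lambda}\wedge\check R_J. \]
\end{theorem}

\begin{proof}
We drop $J$ from the notation, put $V=U+2-\lambda$, and consider the fiber sequence
\[ I_\Z\check R\to I_\Z R\xrightarrow{g}I_\Z(\Gamma\otimes R). \]
By Lemma~\ref{lem:filtration}, the homotopy groups of $\Gamma\otimes R$ are finitely generated. Dualizing \eqref{eq:gorenstein} therefore gives $I_\Z R\simeq S^V\wedge\Gamma\otimes R$. Since $N$ is monoidal, $\Gamma\otimes\Gamma\simeq\Gamma$, so the map $\Gamma\otimes I_\Z R\to I_\Z R$ is an equivalence.

Next, put $Q^{(l)}=\bigotimes_{i\in J}N(A'/\bar r_i^l)$. These modules are dualizable, and $\Gamma$ is the colimit of their duals. Moreover $Q^{(l)}\otimes\Gamma\simeq Q^{(l)}$, so $Q^{(l)}\otimes\check R\simeq*$. Hence $\Gamma\otimes I_\Z\check R$, which is the colimit of the spectra $I_\Z(Q^{(l)}\otimes\check R)$, is contractible. In other words $\Gamma\otimes g$ is an equivalence.

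These two facts identify $g$ with the canonical map $\Gamma\otimes X\to X$ for $X=I_\Z(\Gamma\otimes R)\simeq S^V\wedge R$. The fiber of that map is $S^{V-1}\wedge\check R$.
\end{proof}

\begin{example}
Take $G=C_2$, so that $\lambda=2\sigma$. For $J=\{1\}$ and suitable generators, $\check R_J$ is Real $K$-theory. The shift is $3-\sigma$, which Bott periodicity converts to the shift $4$ of \cite{HS}. For $J=\{1,3\}$ the shift is $5+2\rho_2$, as found for $Tmf_1(3)$ in \cite{HM}.
\end{example}

\section{Geometric fixed points and the Tate spectrum}\label{sec:tate}

We now choose the generators as in \cite{BHSZ}. Let $\mathcal F$ be the $2$-typical formal group law over $\pi_*^eN_{C_2}^GBP_\R$. The action of $\gamma$ gives a strict isomorphism $\psi\colon\mathcal F\to\gamma\mathcal F$, which has the form
\[ \psi(x)=x+_{\gamma\mathcal F}t_1x^2+_{\gamma\mathcal F}t_2x^4+_{\gamma\mathcal F}\cdots. \]
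The composite of the isomorphisms $\gamma^a\psi$, for $0\leq a<d$, is the formal inverse up to sign. We take $r_{2^k-1}=t_k$. For the other indices we take $r_i$ to be a polynomial generator of $MU_*$ in the kernel of $MU_*\to BP_*$.

Fix $m\geq1$, and put
\[ n=dm,\qquad q=2^m-1,\qquad J=\{1,3,\dots,2^m-1\}. \]
Write $R=R_J$, $U=U_J$ and $R_*=\pi_*^eR$. The spectrum $R$ is usually called $BP^{(\!(G)\!)}\langle m\rangle$.

For $H\neq e$, the norm from $C_2$ to $H$ gives a map of ring spectra $\Phi^{C_2}A\to\Phi^HA$. We obtain a ring homomorphism
\[ \varphi_H\colon A_{2*}\cong\pi^{C_2}_{*\rho_2}A\to\pi_*\Phi^{C_2}A\to\pi_*\Phi^HA. \]
It kills $2$ and all the $v_i$, because $\Phi^{C_2}BP_\R\simeq H\F_2$. By the double coset form of the restriction of a norm, $\Phi^HQ_i$ is the Koszul complex on the classes $\varphi_H(gr_i)$, where $g$ runs over any set of representatives for $G/H$. Likewise, $\Phi^HN(\kappa_i)$ is the local cohomology of $\Phi^HA$ at these classes.

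\begin{lemma}\label{lem:nilpotent}
Let $M'$ be an $A$-module, let $M=R\otimes M'$, and let $H\neq e$. For $k\leq m$ and all $a$, the class $\varphi_H(\gamma^at_k)$ acts nilpotently on $\pi_*\Phi^HM$ and on $\pi_*\Phi^HF(EG_+,M)$.
\end{lemma}

\begin{proof}
Consider a homomorphism from $R_*$ to a field which kills $2$ and all the $v_i$. Over this field $\mathcal F$ and its conjugates are additive. So the series $\gamma^a\psi$ are the polynomials $x+\sum_{k\leq m}(\gamma^at_k)x^{2^k}$, and their composite is the identity. Comparing degrees shows that every $\gamma^at_k$ maps to zero.

It follows that some power of $\gamma^at_k$ lies in the ideal of $A_*$ generated by $2$, the $v_i$, and the conjugates of finitely many $r_i$ with $i\notin J$. For each $i\notin J$, the module $M$ has $Q_i$ as a smash factor. So does $F(EG_+,M)$, because $Q_i$ is dualizable. Therefore the classes $\varphi_H(\gamma^br_i)$ act nilpotently on the geometric fixed points of both. Since $\varphi_H$ kills $2$ and the $v_i$, the lemma follows.
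\end{proof}

\begin{cor}
The $G$-spectrum $\check R$ is free and cofree. In particular $\check R^{tG}\simeq*$, and
\[ I_\Z(\check R^{hG})\simeq(S^{U+1-\lambda}\wedge\check R)^{hG}. \]
\end{cor}

\begin{proof}
By the lemma, $\Phi^H(\Gamma_J\otimes R)\to\Phi^HR$ is an equivalence for $H\neq e$, so $\check R$ is free. The Anderson dual of a free $G$-spectrum is cofree, and Theorem~\ref{thm:selfdual} gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:phiG}
The groups $\pi_*\Phi^GR_{\{q\}}$ are $\F_2$-vector spaces. They vanish in odd degrees and in degrees congruent to $2^m$ modulo $2^{m+1}$.
\end{lemma}

\begin{proof}
We have $\Phi^GA\simeq MO$, and $\varphi_G$ is surjective and invariant under $G$ \cite[\S5]{HHR}. So the classes $\varphi_G(r_i)$ with $i\neq2^k-1$ are polynomial generators of $MO_*$, and the quotient of $MO$ by them is $H\F_2$. Each remaining factor $\Phi^GQ_{2^k-1}$, with $k\neq m$, has cells in dimensions $0$ and $2^k$. Hence $\Phi^GR_{\{q\}}$ is an $MO$-module built from spectra $\Sigma^eH\F_2$, where $e$ is a sum of distinct integers $2^k$ with $k\geq1$ and $k\neq m$.
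\end{proof}

\section{The Gross--Hopkins dual of $E_n$}\label{sec:GH}

We use the following model, due to Beaudry, Hill, Shi and Zeng.

\begin{theorem}[{\cite[Theorems 1.3, 1.5 and 1.7]{BHSZ}}]\label{thm:BHSZ}
There is a Lubin--Tate spectrum $E$ of height $n=dm$ over $\F_2$, with $G$ a subgroup of its stabilizer group, such that
\[ E_*=\Z_2[G\cdot t_1,\dots,G\cdot t_{m-1},G\cdot u^{\pm1}]^\wedge_{\mathfrak m},\qquad|u|=2. \]
Here $\mathfrak m=(G\cdot t_1,\dots,G\cdot t_{m-1},G\cdot(u-\gamma u))$, and $\mathfrak m=\fa E_*$. There is an equivariant map of homotopy ring spectra $\phi\colon A\to E$ which sends $t_k$ to $t_k$ for $k<m$, sends $t_m$ to $u^q$, and kills the other generators.
\end{theorem}

By Hahn and Shi \cite{HaSh}, every Lubin--Tate spectrum at the prime $2$ has a unit in $\pi^{C_2}_{\rho_2}$. Its norm is a unit $\nu\in\pi_{\rho_G}E^{hG}$, and so
\begin{equation}\label{eq:rho}
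S^{\rho_G}\wedge E\simeq E.
\end{equation}

Let $\fp\subset A_*$ be the $G$-invariant ideal generated by the $n$ elements
\[ 2,\qquad\gamma^at_k\quad(k<m,\ 0\leq a<d),\qquad\gamma^at_m-t_m\quad(0<a<d). \]
We call these elements $y_1,\dots,y_n$. They form a regular sequence in $R_*$, with quotient $\F_2[t_m]$. Put $v=\prod_{0\le a<d}\gamma^at_m$, and define Borel $A$-modules
\[ \cM=\Gamma_\fp R[v^{-1}],\qquad\widehat R=R[v^{-1}]^\wedge_\fp. \]
The socle of $\pi_*\cM$, that is, the annihilator of $\fp$, is free over $\F_2[t_m^{\pm1}]$ on the class $1/(y_1\cdots y_n)$.

Let $R_\fp$ be the localization of $R$ obtained by inverting the homogeneous elements of $A_*$ whose image in $R_*$ is not in $\fp R_*$. Since $q$ is odd, Theorem~\ref{thm:BHSZ} shows that $E_*$ is faithfully flat over $\pi_*R_\fp$ and that $\fp E_*=\fa E_*$. Hence $\fa$ and $\fp$ generate the same ideal of $\pi_*R_\fp$. In particular $2,v_1,\dots,v_{n-1}$ is a regular sequence there, and
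\begin{equation}\label{eq:local}
\cM\simeq\Gamma_\fa R_\fp,\qquad\widehat R\simeq(R_\fp)^\wedge_\fa.
\end{equation}

\begin{prop}\label{prop:splitting}
There are equivalences of Borel $G$-spectra
\[ M_nE\simeq\bigvee_{j=0}^{q-1}S^{j\rho_G}\wedge\cM,\qquad E\simeq\bigvee_{j=0}^{q-1}S^{j\rho_G}\wedge\widehat R. \]
The first identifies the socles of the two sides. Under the second, the projection $E\to\widehat R$ onto the summand $j=0$ takes units of $E_0$ to elements which are non-zero modulo $\fp$.
\end{prop}

\begin{proof}
Let $B=E\wedge A$, a Borel commutative ring spectrum with the diagonal action. The kernel $\fn$ of the composite
\[ B_*\xrightarrow{\ 1\cdot\phi\ }E_*\to E_*/\fa=\F_2[u^{\pm1}] \]
is a $G$-invariant prime ideal. Put $Y=B_\fn\otimes R$. There are equivariant maps
\begin{equation}\label{eq:zigzag}
E\longrightarrow Y\longleftarrow\bigvee_{j=0}^{q-1}S^{j\rho_G}\wedge R_\fp.
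\end{equation}
The first is the $E$-linear unit map. The second is $A$-linear, and on the $j$-th summand it is the unit map followed by multiplication by $\nu^j$.

Since $E$ is Landweber exact, the ring
\[ B_*=E_*\otimes_{MU_*}MU_*MU\otimes_{MU_*}A_* \]
is flat over $A_*$. So $Y_*$ is flat over $\pi_*R_\fp$. The two sequences $2,v_1,\dots,v_{n-1}$ in $B_*$, coming from $E$ and from $A$, generate the same ideal at every stage. Hence both are regular on $Y_*$.

The quotient $Y_*/\fa$ is the localization at $\fn$ of
\[ \F_2[u^{\pm1}]\otimes_{MU_*}MU_*MU\otimes_{MU_*}\F_2[t_m^{\pm1}]. \]
This ring classifies isomorphisms between two formal groups of height $n$. By Lazard's theorem it is ind-\'etale over the graded field $\F_2[t_m^{\pm1}]$. Its localization at $\fn$ is therefore its residue field there, and so $Y_*/\fa=\F_2[u^{\pm1}]$.

In this field $t_m=u^q$ and $\nu=u^d$. As $d$ is prime to $q$, the classes $\nu^j$ with $0\leq j<q$ form a basis over $\F_2[t_m^{\pm1}]$. Thus both maps in \eqref{eq:zigzag} are equivalences after taking the Koszul quotient by $\fa$. They are then equivalences after applying $\Gamma_\fa$ or completing at $\fa$, and \eqref{eq:local} gives the two splittings. Both maps respect the action of $\fa$, which gives the statement about socles. The last statement holds because a unit of $E_0$ is congruent to $\nu^0$ modulo $\fa$.
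\end{proof}

\begin{theorem}\label{thm:main}
Let $F\subset\mathbb S_n$ be a finite subgroup with cyclic Sylow $2$-subgroup $G$. Let $W$ be a free representation of $G$ of dimension $n+2$, viewed as a representation of $F$ through the projection $F\to G$. Then
\[ I_nE_n\simeq S^{2-W}\wedge E_n \]
as Borel $F$-equivariant $E_n$-modules. Consequently $I_n(E_n^{hF})\simeq(S^{2-W}\wedge E_n)^{hF}$. The same holds for the Lubin--Tate spectrum of any formal group of height $n$ over a finite field of characteristic $2$.
\end{theorem}

\begin{proof}
Suppose first that $F=G$ has order $2^r\geq2$. The endomorphism algebra of the formal group contains a primitive $2^r$-th root of unity, so $d$ divides $n$; write $n=dm$. By Proposition~\ref{prop:criterion}, we may take $E$ to be the model of Theorem~\ref{thm:BHSZ}.

The ideal $(\fp,v)$ has the same radical as $(2,G\cdot t_1,\dots,G\cdot t_m)$. The localization sequence for $v$ therefore gives a map of Borel $G$-spectra
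\[ \partial\colon\cM\to\Sigma\Gamma_{(\fp,v)}R\simeq(\Gamma_J\otimes R)\wedge S/2^\infty=S^{-U}\wedge T_J\wedge S/2^\infty. \]
Let $s=1/(y_1\cdots y_nt_m)$, an element of the socle of $\pi_*\cM$. The sequence $y_1,\dots,y_n,t_m$ is regular and generates the homogeneous maximal ideal of $R_*$. So $\partial s$ is the non-zero element annihilated by that ideal, namely the element of order two in
\[ \pi_0^e(T_J\wedge S/2^\infty)\cong\Q/\Z. \]

Put $V=U+2-\lambda$. The trace \eqref{eq:trace} induces a map of $G$-spectra
\[ S^{2-\lambda}\wedge T_J\wedge S/2^\infty\to I_{\Q/\Z}, \]
which gives an isomorphism $\pi_0^e(T_J\wedge S/2^\infty)\to\Q/\Z$. Mapping homotopy orbits to fixed points and precomposing with $\partial$, we get a character of $\pi_0(S^V\wedge\cM)_{hG}$ which is non-zero on the image of $s$. By Proposition~\ref{prop:splitting}, $\cM$ is an equivariant summand of $M_nE$ and $s$ lies in the socle. Hence $V$ is dualizing, and $I_nE\simeq S^V\wedge E$.

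Modulo multiples of $\rho_G$, we have
\[ V\equiv2-\lambda+m\tau\equiv2-\bigl(\lambda+m(\rho_G-\tau)\bigr). \]
The representation $\lambda+m(\rho_G-\tau)$ is free of dimension $n+2$. By \eqref{eq:rho}, $2-W$ is dualizing for $G$. This is also true when $G$ is trivial.

Now let $F$ be general. The kernel of the action of $F$ on the Lie algebra of the formal group is a $2$-group of odd index, so it is $G$. Since $\operatorname{Aut}(G)$ is a $2$-group, $F=G\times C$ with $C$ of odd order. The socle of $\pi_0(S^{2-W}\wedge M_nE)=\pi_nM_nE$ is generated by
\[ v_n/(2v_1\cdots v_{n-1}), \]
which is invariant under $C$. Its image in $\pi_0(S^{2-W}\wedge M_nE)_{hG}$ is thus a non-zero $C$-invariant class. Such a class has non-zero image in the $C$-coinvariants, and these are $\pi_0(S^{2-W}\wedge M_nE)_{hF}$. So $2-W$ is dualizing for $F$. Proposition~\ref{prop:criterion}(a) and \eqref{eq:descent} complete the proof.
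\end{proof}

\begin{example}\label{ex:C2}
For $G=C_2$ we have $W=(n+2)\sigma$, and \eqref{eq:rho} gives $I_nE_n\simeq\Sigma^{n+4}E_n$, the result of \cite{HLS}. For $n=1$ this is the equivalence $I_1KO\simeq\Sigma^5KO$ of \cite{HS}.
\end{example}

\section{Applications to the $K(n)$-local Picard group}\label{sec:picard}

Write $V\sim V'$ if $S^V\wedge E_n\simeq S^{V'}\wedge E_n$ as Borel $G$-equivariant $E_n$-modules, and call $V$ a \emph{period} if $V\sim0$. By Theorem~\ref{thm:main}, $V$ is a period exactly when $2-W+V$ is dualizing. So by Proposition~\ref{prop:criterion} the periods do not depend on the choice of Lubin--Tate spectrum. By Galois descent \cite{Rog}, $V\sim V'$ if and only if the corresponding $E_n^{hG}$-modules are equivalent.

To decide when the dual is an integer suspension, we need an obstruction to being a period. It reflects the slice differentials on the powers of $u_{2\sigma}$ found in \cite[\S9]{HHR}. We give a direct proof which applies to $E_n$.

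\begin{prop}\label{prop:period}
Let $G=C_4$ and $n=2m$ with $m\geq2$. If $j(2-2\sigma)$ is a period, then $2^m$ divides $j$.
\end{prop}

\begin{proof}
Suppose not. Replacing $j$ by a multiple, we may assume that $j>0$ and $j\equiv2^{m-1}\pmod{2^m}$. Put $V=j(2-2\sigma)$, and let $E$ be the model of Theorem~\ref{thm:BHSZ}.

Write $t=t_m$, and lift $v$ to the norm of $\bar t$, which lies in $\pi^G_{q\rho_G}A$. Let $Z=R_{\{q\}}[v^{-1}]$, and let $\xi\in\pi_0^GA[v^{-1}]$ be the norm of $\bar t-\gamma\bar t$ divided by $v$. Then
\[ \pi_*^eZ=\Z[t^{\pm1},(\gamma t)^{\pm1}], \]
and $\xi$ acts on this ring as $t/\gamma t-\gamma t/t$. So $\fp$ acts nilpotently on the underlying homotopy of $Z/(4,\xi)$. The Borel map $R[v^{-1}]\to Z/(4,\xi)$ therefore extends over $\widehat R$.

By Lemma~\ref{lem:nilpotent}, $v$ acts both nilpotently and invertibly on the geometric fixed points of $Z$ and of $F(EG_+,Z)$ for $H\neq e$. So these vanish, and $Z$ is cofree. The period $V$ gives a class in $\pi_VE^{hG}$ which restricts to a unit. By Proposition~\ref{prop:splitting}, its image under $E\to\widehat R\to Z/(4,\xi)$ is a class
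\[ w\in\pi_V^G(Z/(4,\xi)) \]
whose underlying class is non-zero modulo $\fp$.

As in Lemma~\ref{lem:filtration}, $Z$ is filtered by the dimension of Laurent monomials in $\bar t$ and $\gamma\bar t$. The monomials of non-negative dimension give a cofiber sequence $Z_+\to Z\to Z_-$. Here $Z_+$ is connective. The quotient $Z_-$ is built from spectra $\HZ\wedge(G_+\wedge_HS^{-a\rho_H})$ with $a\geq q$, so its homotopy lies in degrees at most $-q\leq-3$. Thus $Z_+$ is the connective cover of $Z$, and $\xi$ acts on it. The cells of $S^{-V}$ have non-positive dimension, so $\pi_V^G(Z_-/(4,\xi))=0$. Hence $w$ lifts to $Z_+/(4,\xi)$. Let $w'\in\pi_V^G(Z_+/(2,\xi))$ be the reduction of a lift. We now compute $\Phi^Gw'$ in two ways.

The $G$-fixed monomials of non-negative dimension are the powers of $v$, so $\Phi^GZ_+\simeq\Phi^GR_{\{q\}}$. By Lemma~\ref{lem:phiG}, the group $\pi_{2j}\Phi^G(Z_+/\xi)$ vanishes and the group $\pi_{2j-1}\Phi^G(Z_+/\xi)$ is killed by $2$. Reduction from $\Z/4$ to $\Z/2$ coefficients induces multiplication by $2$ on Bockstein terms, so it is zero in degree $2j$. Therefore $\Phi^Gw'=0$.

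On the other hand, reduction modulo $\fp$ on $\pi_0^e$ defines a map $Z_+/(2,\xi)\to\HF$. It takes $w'$ to a non-zero element of
\[ \pi_V^G\HF=\tilde H^G_{2j}(S^{2j\sigma};\underline\F_2). \]
The cellular chain complex of $S^{\infty\sigma}$ with coefficients in $\underline\F_2$ has zero differential. So this group injects into $\pi_{2j}\Phi^G\HF$, and $\Phi^Gw'\neq0$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:integer}
Let $G=C_4$ and $n=2m$ with $m\geq2$. If $a\sigma\sim s$ for integers $a$ and $s$, then $2^m$ divides $a$.
\end{cor}

\begin{proof}
Put $b=s-a$, so that $a(\sigma-1)\sim b$. Restricting to $C_2$ shows that $b$ is a period for $C_2$. The integer periods for $C_2$ are the multiples of $2^{n+2}$ \cite{HLS}, so $2^{n+2}$ divides $b$. The norm of a unit in $\pi_bE_n^{hC_2}$ shows that $b(1+\sigma)\sim0$. Hence
\[ 2a(\sigma-1)\sim2b\sim b(1-\sigma), \]
and $(2a+b)(1-\sigma)$ is a period. By Proposition~\ref{prop:period}, $2^m$ divides $a+b/2$, and so it divides $a$.
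\end{proof}

\begin{theorem}\label{thm:shift}
Let $G\subset\mathbb S_n$ be cyclic of order $2^r\geq2$. The $E_n^{hG}$-module $I_n(E_n^{hG})$ is an integer suspension of $E_n^{hG}$ if and only if $r=1$ or $n=2$.
\end{theorem}

\begin{proof}
The case $r=1$ is Example~\ref{ex:C2}. Suppose that $r\geq2$, write $n=2m$, and restrict to $C_4\subset G$. There $W=(m+1)\lambda$, and $\lambda\sim-1-\sigma$ by \eqref{eq:rho}. So
\[ 2-W\sim(m+3)+(m+1)\sigma. \]
If $m\geq2$, then $2^m$ does not divide $m+1$, and Corollary~\ref{cor:integer} shows that this is not equivalent to an integer. If $m=1$, then $G=C_4$, and $14+2\sigma$ is a period by \cite{BBHS}. In that case $2-W\sim-10$.
\end{proof}

We finish with the exotic Picard group. From here on, smash products are $K(n)$-local and $D_n$ denotes $K(n)$-local Spanier--Whitehead duality. The Gross--Hopkins dual $I_n$ of the sphere is invertible, and $I_nX\simeq D_nX\wedge I_n$. Moreover
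\[ I_n\simeq S^{n^2-n}\wedge S\langle\det\rangle\wedge P_n, \]
where $P_n$ is an invertible spectrum with trivial Morava module \cite{HG,Str}. Heard and Stojanoska show that $P_1\wedge KO\simeq\Sigma^4KO$.

We need two further inputs. First, there is a $G$-equivariant equivalence of $E_n$-modules $D_nE_n\simeq S^{-\mathfrak g}\wedge E_n$, where $\mathfrak g=(n^2/d)\tau$ is the adjoint representation \cite{BGHS,Cla,Mor}. Second, $S\langle\det\rangle\wedge E_n\simeq E_n$ equivariantly for finite subgroups on which the determinant is trivial \cite{BBGS}.

\begin{cor}
Let $G\subset\mathbb S_n$ be cyclic of order $2^r\geq4$. Then
\[ P_n\wedge E_n^{hG}\simeq\bigl(S^{(\mathfrak g-n^2)+(n+2-W)}\wedge E_n\bigr)^{hG}. \]
If $n>2$, this module is not an integer suspension of $E_n^{hG}$.
\end{cor}

\begin{proof}
A primitive $2^r$-th root of unity has norm one over $\Q_2$ when $r\geq2$, so the determinant is trivial on $G$. Substituting Theorem~\ref{thm:main} into $I_nE_n\simeq D_nE_n\wedge I_n$ gives
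\[ S^{2-W}\wedge E_n\simeq S^{n^2-n-\mathfrak g}\wedge P_n\wedge E_n. \]
Taking homotopy fixed points gives the formula.

Now restrict to $C_4$ and write $n=2m$. Then $\mathfrak g=2m^2(1+\sigma)$, so the exponent in the formula is equivalent to $(2m^2+m+1)\sigma$ plus an integer. For $2\leq m\leq6$ the coefficient is $11,22,37,56,79$, and for $m\geq7$ it is less than $2^m$. In no case is it divisible by $2^m$, and Corollary~\ref{cor:integer} applies.
\end{proof}

\begin{rem}
Corollary~\ref{cor:integer} also applies to Spanier--Whitehead duality. It shows that the module $D_n(E_n^{hC_4})$, with $n=2m$, can be an integer suspension of $E_n^{hC_4}$ only if $2^m$ divides $2m^2$, that is, only if $n$ is $2$, $4$ or $8$. These are exactly the heights at which Moreno Del Angel \cite{Mor} shows that it is one.
\end{rem}

\end{document}
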